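\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[compress]{cite}
\usepackage[hidelinks]{hyperref}

\title{\bfseries Magnetic Trap Loading of $\bm{^{39}\mathrm{K}}$ beyond the Optical Pumping Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ramp of the coil current cannot load more atoms into a magnetic trap (MT) than optical pumping has placed in the trapped state. We derive a loading sequence that removes this limit using only gradient and radio-frequency pulses. For ideal fields, $O(\ln(1/\varepsilon))$ pulses give a loading efficiency of $1-\varepsilon$ for any spin populations, cloud size and optical depth. We then treat a Gaussian $^{39}\mathrm{K}$ cloud with gravity, the Breit--Rabi energies and the finite trap depth included. An $8.1\,\mathrm{ms}$ sequence loads at least 99\% of the atoms when 91.1\% are pumped, and at least 95\% with no Zeeman pumping. The recently measured efficiency is about 91\%. Our results are theoretical and assume ideal pulses and noninteracting atoms.
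\end{abstract}

Bose--Einstein condensates (BEC) of $^{39}\mathrm{K}$\cite{roati} have an adjustable scattering length, which has made possible the study of quantum droplets\cite{cabrera} and many other systems. Several groups pass the laser-cooled cloud through a quadrupole magnetic trap (MT) on the way to BEC. In 2010, Campbell \textit{et al.} pumped about 65\% of their $^{39}\mathrm{K}$ atoms into the trapped state\cite{campbell}. In 2012, Landini \textit{et al.} loaded the state $\lvert F=1,m_F=-1\rangle$ without Zeeman pumping and gave up two thirds of the cloud\cite{landini}. In 2016, Gr\"obner \textit{et al.} trapped $5\times10^8$ of $7\times10^8$ atoms\cite{groebner}. In 2026, Cheng \textit{et al.} started at a coil current of $35\,\mathrm{A}$ ($43\,\mathrm{G\,cm^{-1}}$) and ramped down to $26\,\mathrm{A}$ ($32\,\mathrm{G\,cm^{-1}}$)\cite{cheng}. Out of about $10^9$ atoms, the trapped number rose from $7.95\times10^8$ to $9.11\times10^8$, while the temperature rose from $15$ to $20\,\mu\mathrm{K}$. This is the highest loading efficiency for $^{39}\mathrm{K}$ known to us.

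These sequences share a ceiling. The spins follow the field adiabatically, so the coil current does not change $m_F$. If a fraction $p$ of the atoms has been pumped into the desired state, every current waveform has a loading efficiency $\eta\le p$. Raising $p$ is difficult in a dense cloud, which absorbs the pumping beam\cite{cheng} and reabsorbs the fluorescence\cite{fleischhauer}.

In this work, we exceed the ceiling by recovering the unpumped atoms coherently. A Stern--Gerlach kick gives each sublevel its own velocity, and a velocity-dependent spin rotation then turns all three groups into the trapped state. This principle is due to Badurek \textit{et al.}, who proposed it for polarizing neutron beams\cite{badurek}. A related scheme exists for electrons\cite{woodahl}, and magneto-optical cooling moves entropy in the opposite direction, from motion to spin\cite{raizen}. Our pulse design builds on the Shinnar--Le Roux method\cite{pauly}, which is used for two-level velocity selection in magnetic resonance imaging\cite{zhu}, and on its multichannel counterpart\cite{vaidyanathan}. What we add is an exact three-level echo that needs only one polarity of the gradient, an exponentially small bound on the loss, and a loading sequence for $^{39}\mathrm{K}$ with bounds on its efficiency and temperature.

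We consider independent atoms of mass $M$ in an incoherent mixture of the $F=1$ sublevels $\lvert m\rangle$. Without the small nuclear Zeeman term, the Breit--Rabi energies and their slopes are
\begin{equation}
E_m=-\frac{\Delta}{2}\sqrt{1+mx+x^2},\qquad
\frac{dE_m}{dB}=-\mu s_m,\qquad
s_m=\frac{m+2x}{\sqrt{1+mx+x^2}}.
\label{eq:BR}
\end{equation}
Here $\Delta=h\times461.72\,\mathrm{MHz}$, $x=B/B_{\rm hf}$, $B_{\rm hf}=164.74\,\mathrm{G}$ and $\mu=\Delta/4B_{\rm hf}\approx\mu_B/2$. A vertical bias $B_0$ added to a quadrupole of axial gradient $b$ gives
\begin{equation}
B=\sqrt{(B_0+bz)^2+b^2\rho^2/4},\qquad \rho=\text{distance from the axis},
\label{eq:field}
\end{equation}
with $z$ pointing upward. To first order in position, sublevel $m$ feels the uniform force $\mu s_mb-Mg$. While the gradient is off, a uniform radio-frequency (RF) field can drive the two Zeeman transitions separately, since their frequencies differ. Three such rotations and a choice of RF phases give any $3\times3$ unitary matrix. These operations commute with the motion, so they need not be short. We treat them as ideal, take the field switching to be sudden for the motion and adiabatic for the spin, and neglect Majorana flips.

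The sequence has four steps. First, an RF pulse exchanges $\lvert-1\rangle$ and $\lvert0\rangle$, so that the pumped atoms receive the smallest kick. We call the atoms now in $\lvert m\rangle$ group $m$ and denote their fraction by $p_m$, with $p_0=p$. Second, a gradient pulse of duration $t_k$ gives group $m$ a mean vertical velocity $u_m$. Third, a train of $n$ echoes rotates each group into $\lvert-1\rangle$. Fourth, the bias is lowered and the MT is switched on.

One echo consists of three identical weak gradient pulses, each followed by the cyclic RF permutation $\lvert-1\rangle\to\lvert0\rangle\to\lvert1\rangle\to\lvert-1\rangle$. The pulses are centered at the times
\begin{equation}
-g_1\tau,\quad 0,\quad g_2\tau,\qquad\text{where}\quad g_1=s_0-s_{-1},\quad g_2=s_1-s_0.
\end{equation}
A pulse changes the velocity in $\lvert m\rangle$ by $s_m\delta v$, with $\delta v=(\mu/M)\int b\,dt$. Every atom meets one pulse in each sublevel, so the total velocity change is the same for all. The displacement depends on the order. Apart from a common term, it is $\tau\delta v$ times
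\begin{equation}
s_{-1}g_1-s_1g_2,\qquad s_0g_1-s_{-1}g_2,\qquad s_1g_1-s_0g_2
\end{equation}
for an atom that starts in $\lvert-1\rangle$, $\lvert0\rangle$ or $\lvert1\rangle$, respectively. The last two expressions differ by $g_2g_1-g_1g_2=0$. Relative to them, the first path is displaced by $-d$, where
\begin{equation}
d=(g_1^2+g_1g_2+g_2^2)\,\tau\,\delta v.
\label{eq:d}
\end{equation}
For a uniform force the Heisenberg equations are linear, and their solution fixes the propagator up to a constant phase. The echo is therefore exactly the operator
\begin{equation}
S=1+(e^{i\theta}-1)\lvert-1\rangle\langle-1\rvert,\qquad
\theta=\frac{2\pi v_z}{V},\qquad V=\frac{h}{Md},
\label{eq:S}
\end{equation}
multiplied by constant spin phases and a spin-independent propagator. That propagator shifts $v_z$ by a known constant. All constant phases can thus be absorbed into the neighboring RF pulses, and $v_z$ can be taken as the velocity at the start of the train. The position of the atom does not appear in $S$.

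These echoes can realize any polynomial velocity filter. More precisely, \emph{let $P_{-1},P_0,P_1$ be nonnegative trigonometric polynomials in $\theta$ of degree at most $n$ whose sum is $1$. Then at most $n$ echoes, separated by RF operations, transfer $\lvert m\rangle$ to $\lvert-1\rangle$ with probability exactly $P_m(\theta)$ for all three $m$.}

To prove this, we use the Fej\'er--Riesz theorem, by which a nonnegative trigonometric polynomial of degree $n$ is the squared modulus of a polynomial of degree $n$ in $\zeta=e^{i\theta}$. Write $P_m=|A_m(\zeta)|^2$ and form the row vector $A=(A_{-1},A_0,A_1)=\sum_{j=0}^{n}\bm c_j\zeta^j$. We lower its degree as in Ref.~\cite{vaidyanathan}. Suppose that $n\ge1$ and $\bm c_n\ne0$. The $\zeta^n$ term of $AA^\dagger=1$ gives $\bm c_n\bm c_0^\dagger=0$. The projector $\Pi=\bm c_n^\dagger\bm c_n/|\bm c_n|^2$ then satisfies $\bm c_0\Pi=0$ and $\bm c_n(1-\Pi)=0$. Hence $A(1-\Pi+\zeta^{-1}\Pi)$ is a polynomial unit vector of degree at most $n-1$. Repeating this step gives
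\begin{equation}
A(\zeta)=\bm c\,(1-\Pi_1+\zeta\Pi_1)\cdots(1-\Pi_l+\zeta\Pi_l),\qquad l\le n,
\label{eq:factor}
\end{equation}
with a constant unit vector $\bm c$. Each $\Pi_j$ has rank one, so each factor is $R_jSR_j^\dagger$ for some RF operation $R_j$. Also $\bm c=\langle-1\rvert R_0$ for some $R_0$. This proves the statement and determines the pulses.

If group $m$ has the velocity distribution $f_m$ after the kick, the fraction of atoms that ends in $\lvert-1\rangle$ is
\begin{equation}
\eta_{\rm spin}=\sum_m p_m\int f_m(v_z)\,P_m(2\pi v_z/V)\,dv_z .
\label{eq:eta}
\end{equation}
We divide the circle of $\theta$ among the three groups and take $P_m$ to be the indicator function of the part assigned to group $m$, convolved with an even probability density
\begin{equation}
K(\phi)=\frac1{2\pi}\Big(1+2\sum_{j=1}^n\kappa_j\cos j\phi\Big).
\end{equation}
These $P_m$ meet the conditions above. They also approach the best possible result for a given kick. For any velocity-dependent spin rotation, unitarity makes the three transfer probabilities sum to $1$, so $\eta_{\rm spin}\le\int\max_m(p_mf_m)\,dv_z$. Equation~(\ref{eq:eta}) tends to this value if each velocity with $|v_z|<V/2$ is assigned to the group with the largest $p_mf_m$, the kernel is made narrow, and then $V$ is made large.

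For a thermal cloud, $f_m$ is a Gaussian of width $w_m$. We assign to group $m$ an arc containing $\theta_m=2\pi u_m/V$, and put $\beta_m=2\pi w_m/V$. The integral in Eq.~(\ref{eq:eta}) is then the probability that $\theta_m+\beta_mX+\phi$ lies in the arc, where $X$ is a standard normal variable and $\phi$ is independent of $X$ with density $K$. Integrating the Fourier series of the density of $\beta_mX+\phi$ gives the failure probability
\begin{equation}
\epsilon_m=L_m(y_m)+L_m(y_m'),\qquad
L_m(y)=\frac12-\frac{y}{2\pi}-\frac1\pi\sum_{j=1}^n\frac{\kappa_j}{j}\,e^{-j^2\beta_m^2/2}\sin jy .
\label{eq:L}
\end{equation}
Here $y_m,y_m'\le\pi$ are the distances from $\theta_m$ to the two ends of its arc. The function $L_m(y)$ is the probability of the interval $(y,\pi)$ on the circle, so it decreases with $y$.

The failure probability can be made exponentially small. For a uniform force, all groups keep the width $w=\sqrt{k_BT_0/M}$ of the initial cloud. Let $u\le u'$ be the two spacings between the $u_m$. Their ratio is fixed by the slopes and tends to $1$ at low bias. Choose $V=2u+u'$ and end the arcs midway between the $\theta_m$. Every margin is then at least $y=\pi u/V$. Take $K\propto\cos^{2n}(\phi/2)$. The logarithmic derivative of $K(\phi)e^{n\phi^2/4}$ is $n[\phi/2-\tan(\phi/2)]\le0$ on $(0,\pi)$, so $|\phi|$ is stochastically smaller than the modulus of a centered normal variable of variance $2/n$. Since $\Pr(|\beta_mX+\phi|>y)$ increases with $|\phi|$, we may replace $\phi$ by that variable. The Gaussian tail bound gives
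\begin{equation}
\epsilon_m\le\exp\!\left[-\frac{y^2}{2(\beta_m^2+2/n)}\right]
=\exp\!\left[-\Big(\frac{8w^2}{u^2}+\frac{4}{ny^2}\Big)^{-1}\right].
\end{equation}
In an ideal quadrupole of gradient $b_T>Mg/\mu$ with the linear potential $\mu B+Mgz$, every orbit of $\lvert-1\rangle$ is bound, and $\eta=\eta_{\rm spin}$. We obtain our first main result:
\begin{equation}
\eta\ge1-\varepsilon\qquad\text{if}\qquad
u\ge4w\sqrt{\ln(1/\varepsilon)}\quad\text{and}\quad n\ge\frac{8}{y^2}\ln(1/\varepsilon).
\label{eq:main}
\end{equation}
It holds for all populations $p_m$ and all spatial profiles. No light is used, so the optical depth plays no role. The echoes only shift the total velocity distribution as a whole. In the frame of the pumped atoms, the kinetic energy per atom therefore grows by at most $(1-p)Mu'^2/2$.

We now choose parameters for $^{39}\mathrm{K}$ and include the curvature of the kick potential and the finite depth of the MT. We take a Gaussian cloud at rest with rms radius $\sigma=0.5\,\mathrm{mm}$ along each axis and the gray molasses temperature $T_0=6\,\mu\mathrm{K}$\cite{salomon}, so that $w=35.78\,\mathrm{mm\,s^{-1}}$. The bias is $B_0=0.1B_{\rm hf}=16.5\,\mathrm{G}$, well below the Feshbach resonance at $33.6\,\mathrm{G}$\cite{groebner}. The RF transitions lie at $11.2$ and $11.8\,\mathrm{MHz}$. The kick lasts $t_k=6.5\,\mathrm{ms}$ at $b=43\,\mathrm{G\,cm^{-1}}$, and the MT has $b_T=32\,\mathrm{G\,cm^{-1}}$. These are the two gradients of Ref.~\cite{cheng}.

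During the kick, we expand Eqs.~(\ref{eq:BR}) and (\ref{eq:field}) to second order in position. The axes separate, and the vertical motion obeys $\ddot z=a_m+\omega_m^2z$ with
\begin{equation}
a_m=\frac{\mu b}{M}s_m-g,\qquad
\omega_m^2=\frac{\mu b^2}{MB_{\rm hf}}\,\frac{4-m^2}{2(1+mx+x^2)^{3/2}} .
\end{equation}
The horizontal motion has the same form with no constant force and with $\omega^2=\mu b^2s_m/4MB_0$, which is $401$, $2293$ and $-1689\,\mathrm{s^{-2}}$ for $m=0,1,-1$. Each group remains Gaussian. With $C_m=\cosh\omega_mt_k$ and $H_m=\omega_m^{-1}\sinh\omega_mt_k$, its mean position after the kick is $a_m(C_m-1)/\omega_m^2$, and
\begin{equation}
u_m=a_mH_m,\qquad w_m^2=w^2C_m^2+\sigma^2\omega_m^4H_m^2 .
\end{equation}

We use $n=16$ echoes of $0.1\,\mathrm{ms}$ each, lasting $t_e=1.6\,\mathrm{ms}$ in total, and set $V=630\,\mathrm{mm\,s^{-1}}$. Then $d=16.3\,\mathrm{nm}$. For $\tau=35\,\mu\mathrm{s}$, Eq.~(\ref{eq:d}) gives $\delta v=0.158\,\mathrm{mm\,s^{-1}}$, or $11\,\mathrm{G\,cm^{-1}}$ for $20\,\mu\mathrm{s}$. We keep the uniform force for these weak pulses. Each path meets one pulse in each sublevel, so the phases they imprint at a fixed position cancel for any field profile. For $K$ we take the Fej\'er--Korovkin kernel\cite{korovkin},
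\begin{equation}
K\propto\Big|\sum_{j=1}^{17}\sin\frac{j\pi}{18}\,e^{ij\phi}\Big|^2,\qquad
\kappa_j=\Big(1-\frac j{18}\Big)\cos\frac{j\pi}{18}+\frac1{18}\cot\frac{\pi}{18}\,\sin\frac{j\pi}{18}.
\end{equation}
Table~\ref{tab:1} lists the arcs and the values of Eq.~(\ref{eq:L}).

\begin{table}[htbp]
\centering
\caption{Kick and echo train. Angles are measured from $\theta_0$. The margins are rounded down, which can only increase $L_m$.}
\label{tab:1}
\medskip
\begin{tabular}{lccc}
\hline
Group $m$ & $0$ (pumped) & $+1$ & $-1$\\
\hline
$s_m$ & $0.1990$ & $1.1390$ & $-0.8386$\\
$a_m$ ($\mathrm{m\,s^{-2}}$) & $-3.67$ & $25.33$ & $-35.69$\\
$\omega_m^2$ ($\mathrm{s^{-2}}$) & $1587$ & $1033$ & $1392$\\
$u_m$ ($\mathrm{mm\,s^{-1}}$) & $-24.1$ & $165.9$ & $-234.2$\\
$w_m$ ($\mathrm{mm\,s^{-1}}$) & $37.35$ & $36.72$ & $37.12$\\
$\theta_m$ & $0^\circ$ & $108.57^\circ$ & $-120.07^\circ$\\
Arc & $(-75^\circ,70^\circ)$ & $(70^\circ,174^\circ)$ & $(-186^\circ,-75^\circ)$\\
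Margins & $70^\circ,\ 75^\circ$ & $38.5^\circ,\ 65^\circ$ & $45^\circ,\ 65^\circ$\\
$L_m$ at the margins & $0.00184,\ 0.00106$ & $0.0483,\ 0.0029$ & $0.0273,\ 0.0031$\\
Upper bound on $\epsilon_m$ & $0.0030$ & $0.052$ & $0.031$\\
\hline
\end{tabular}
\end{table}

Next we bound the number of atoms that escape from the MT. The filter~(\ref{eq:factor}) displaces an atom by at most $nd=0.26\,\mu\mathrm{m}$. We neglect this against $\sigma$ and treat the motion in the trap classically. The trapping potential is $U(B)+Mgz$, where $U(B)=\frac\Delta2(1-\sqrt{1-x+x^2})$ and $z$ is now measured from the field zero. Let $\gamma=Mg/\mu b_T=0.4272$. On a surface of constant $B$, the potential is lowest at the bottom, where it equals $U(B)-\gamma\mu B$. The maximum of this expression is the trap depth
\begin{equation}
D=\frac\Delta2\Big(1-\frac\gamma4-\frac{\sqrt3}{4}\sqrt{4-\gamma^2}\Big)=k_B\times522\,\mu\mathrm{K},
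\end{equation}
reached at $B=51\,\mathrm{G}$. An atom inside this surface with energy below $D$ cannot leave. Since $U$ is concave with $U(0)=0$ and $U'(0)=\mu$, the energy is at most
\begin{equation}
\mathcal E=\tfrac12Mv^2+\mu b_T\Big(\sqrt{z^2+\rho^2/4}+\gamma z\Big),\qquad
\mu b_T=k_B\times107.6\,\mu\mathrm{K\,mm^{-1}}.
\label{eq:E}
\end{equation}

We place the field zero $0.3\,\mathrm{mm}$ above the center of group $0$. During the echoes, all velocities change by $-gt_e+n\,\delta v\sum_ms_m=-14.4\,\mathrm{mm\,s^{-1}}$. The final position variance along each axis is $\sigma^2(C+\omega^2Ht_e)^2+w^2(H+Ct_e)^2$, with $C$ and $H$ evaluated for that axis. Table~\ref{tab:2} gives the resulting means $\bar z,\bar v$ and upper bounds $\tilde\sigma,\tilde w$ on the widths along all axes. For each group, consider the region
\begin{equation}
-r_1\tilde\sigma\le z-\bar z\le r_2\tilde\sigma,\qquad
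|v_z|\le|\bar v|+r_3\tilde w,\qquad
\rho\le r_4\tilde\sigma,\qquad v_\perp\le r_4\tilde w .
\label{eq:box}
\end{equation}
It lies well inside the $51\,\mathrm{G}$ surface. The function $\mathcal E$ is convex, so its maximum over the region is at a corner, and the table shows that this maximum is below $D$. The escape probability $\epsilon_m'$ is thus at most the probability of lying outside the region:
\begin{equation}
\epsilon_m'\le Q(r_1)+Q(r_2)+Q(r_3)+Q(r_3+2|\bar v|/\tilde w)+2e^{-r_4^2/2},
\end{equation}
where $Q$ is the upper tail of the standard normal distribution.

\begin{table}[htbp]
\centering
\caption{Capture by the MT at $32\,\mathrm{G\,cm^{-1}}$. The last three rows are upper bounds.}
\label{tab:2}
\medskip
\begin{tabular}{lccc}
\hline
Group $m$ & $0$ (pumped) & $+1$ & $-1$\\
\hline
$\bar z$ (mm) & $-0.300$ & $0.619$ & $-1.316$\\
$\bar v$ ($\mathrm{mm\,s^{-1}}$) & $-38.6$ & $151.4$ & $-248.7$\\
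$\tilde\sigma$ (mm) & $0.603$ & $0.614$ & $0.603$\\
$\tilde w$ ($\mathrm{mm\,s^{-1}}$) & $37.4$ & $38.3$ & $37.4$\\
$(r_1,r_2,r_3,r_4)$ & $(5,4,4,4.5)$ & $(5,2.3,2.3,3.5)$ & $(2.4,3.5,2.4,4)$\\
$\max\mathcal E/k_B$ in region (\ref{eq:box}) ($\mu$K) & $517$ & $518$ & $519$\\
$\epsilon_m'$ & $0.0002$ & $0.026$ & $0.018$\\
$\langle\mathcal E\rangle_m/k_B$ ($\mu$K) & $77.5$ & $198$ & $257$\\
\hline
\end{tabular}
\end{table}

Adding $\epsilon_m$ and $\epsilon_m'$ gives our second main result. For this cloud, the fraction of atoms trapped in $\lvert1,-1\rangle$ satisfies
\begin{equation}
\eta\ge1-0.0032\,p_0-0.078\,p_{1}-0.049\,p_{-1}.
\label{eq:final}
\end{equation}
The atom numbers of Ref.~\cite{cheng} require $p\ge0.911$ if the initial number is $10^9$. For any such $p$, Eq.~(\ref{eq:final}) gives $\eta\ge99.0\%$, however the other atoms are divided between the two remaining sublevels. At $p=0.911$, the loss is at least nine times smaller than that of any current waveform in the same model. With no Zeeman pumping, $p_m=1/3$ and $\eta\ge95.6\%$. For arbitrary populations, $\eta\ge92.2\%$.

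We also bound the temperature, defined through the time-averaged kinetic energy by $\langle E_{\rm kin}\rangle=\frac32k_BT$. The virial theorem and the concavity of $U$ give $2\langle E_{\rm kin}\rangle=\langle BU'(B)+Mgz\rangle\le\langle U+Mgz\rangle$. The kinetic energy is therefore at most one third of the total. As $\mathcal E\ge0$, it follows that
\begin{equation}
k_BT\le\frac{2}{9\eta}\sum_mp_m\langle\mathcal E\rangle_m .
\label{eq:T}
\end{equation}
To bound the averages, we enlarge all widths to $\tilde\sigma$ and $\tilde w$, which can only increase the mean of a convex function. Let $\Phi(\bar z)$ be the mean of the square root in Eq.~(\ref{eq:E}). For groups $\pm1$ we use $\Phi\le\sqrt{\bar z^2+3\tilde\sigma^2/2}$. For group $0$ we use
\begin{equation}
\Phi(\bar z)\le\Phi(0)+\frac{\bar z^2}{\sqrt{2\pi}\,\tilde\sigma},\qquad
\Phi(0)=\tilde\sigma\sqrt{\frac2\pi}\int_0^1\!\sqrt{1+3c^2}\,dc<1.102\,\tilde\sigma .
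\end{equation}
This holds because $\Phi$ is even and $\Phi''\le2/(\sqrt{2\pi}\,\tilde\sigma)$: the second $z$ derivative of the square root is nonnegative and has integral $2$. The results form the last row of Table~\ref{tab:2}. For $p=0.911$ and $p_1=p_{-1}$, we find $\eta\ge99.1\%$ and $T\le20.4\,\mu\mathrm{K}$. The same formula gives $15.2\,\mu\mathrm{K}$ for direct loading of this cloud, so the rise is close to the $5\,\mu\mathrm{K}$ observed in Ref.~\cite{cheng}. With no Zeeman pumping, $T\le42\,\mu\mathrm{K}$.

These numbers are evaluations of the formulas above, and the sequence has not been tested experimentally. We chose $\sigma$ to match the direct-loading temperature of Ref.~\cite{cheng}, which does not report the cloud size. Our Gaussian cloud is almost fully captured at $26\,\mathrm{A}$ once it is pumped, so it does not show the edge loss that the current ramp of that work reduces. Where this loss is present, the ramp can follow our sequence. Other effects outside the model can only be estimated here. With the measured lifetime of $29.8\,\mathrm{s}$\cite{cheng}, background loss during the sequence is $3\times10^{-4}$. At a density of $10^{11}\,\mathrm{cm^{-3}}$ and scattering lengths of $30$ to $100$ Bohr radii in magnitude, 0.1\% to 1\% of the atoms collide during the echoes. There are 50 RF operations, so independent errors of $10^{-4}$ each would cost about 0.5\%. The echoes also need a fast gradient coil. Each pulse imprints about $60\,\mathrm{rad}$ across the rms radius of the cloud, so the three pulse areas in an echo must agree to better than one part in $10^3$.

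In conclusion, we have shown that the optical pumping efficiency is not an upper limit for MT loading. One Stern--Gerlach kick and a train of three-level echoes move all Zeeman sublevels into the trapped state, and for ideal fields the number of echoes grows only logarithmically with the inverse loss. In a model of $^{39}\mathrm{K}$ with gradients no larger than $43\,\mathrm{G\,cm^{-1}}$, sixteen echoes raise the attainable efficiency from 91.1\% to at least 99\% at a temperature of about $20\,\mu\mathrm{K}$. Since the method uses no light, it may be most useful for dense clouds and for species that are hard to pump.

\end{document}
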